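\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\I{\mathrm{i}}
\newcommand\wt{\widetilde}
\newcommand\di{\partial}

\begin{document}
\title[An elementary proof of a flexibility criterion]{An elementary proof of a flexibility criterion for minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10. Secondary 30E10, 32Q56}
\keywords{minimal surface, flexible domain, Runge approximation}

\begin{abstract}
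Drinovec Drnov\v sek and Forstneri\v c showed that a domain in $\R^n$, $n\ge 3$, is flexible for minimal surfaces if it is a union of tubes around affine $2$-planes, along each of which it contains arbitrarily large balls. We give a short proof of their theorem from classical function theory on open Riemann surfaces. It uses no earlier approximation theorem for minimal surfaces, no Oka theory and no Morse theory, and it treats orientable and nonorientable surfaces together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For which domains $\Omega\subset\R^n$ does Runge's theorem hold for minimal surfaces lying in $\Omega$? It holds for $\R^n$ itself (see \cite{AL12,AFL20,AFL21}), while Liouville's theorem rules out every domain contained in a halfspace. Drinovec Drnov\v sek and Forstneri\v c \cite{DF} gave this property a name and found a geometric condition which implies it. The purpose of this paper is to give a simpler proof of their result.

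Conformal surfaces are not assumed to be orientable. A compact subset $K$ of an open conformal surface $M$ is {\em Runge} if no component of $M\setminus K$ has compact closure in $M$. A conformal immersion into $\R^n$ is minimal precisely when it is harmonic.

\begin{definition}[{\cite[Definition 1.1]{DF}}]\label{def:flexible}
A connected open set $\Omega\subset\R^n$ is {\em flexible} if the following holds whenever $K$ is a compact Runge set in an open conformal surface $M$, $A\subset K$ is finite, and $m\in\N$. Every conformal minimal immersion of a neighbourhood of $K$ into $\Omega$ is a uniform limit on $K$ of conformal minimal immersions $M\to\Omega$ having the same $m$-jets at the points of $A$.
\end{definition}

The following is \cite[Theorem 1.3]{DF}, with the hypotheses spelled out as in \cite[Remark 1.4]{DF}.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^n$, $n\ge3$, be a connected open set. Suppose that each point of $\Omega$ lies on an affine $2$-plane $\Lambda$ such that
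\begin{enumerate}[\rm (a)]
\item $\Omega$ contains the tube $W=\{x\in\R^n:\operatorname{dist}(x,\Lambda)<\delta\}$ for some $\delta>0$, and
\item $\Omega$ contains balls of arbitrarily large radius with centres on $\Lambda$.
\end{enumerate}
Then $\Omega$ is flexible. Moreover, let $K$ be a compact Runge set with piecewise $\Cscr^1$ boundary in an open conformal surface $M$. Every conformal minimal immersion $f:K\to\R^n$ of class $\Cscr^1(K)$ with $f(bK)\subset\Omega$ is a limit in $\Cscr^1(K)$ of conformal minimal immersions $\tilde f:M\to\R^n$ with $\tilde f(M\setminus K)\subset\Omega$.
\end{theorem}

For example, the complement of a closed convex set $C\subsetneq\R^n$ is flexible unless $C$ contains a hyperplane \cite[Corollary 1.5]{DF}.

The proof in \cite{DF} follows a Morse exhaustion of $M$ and alternates between a noncritical and a critical case. It quotes four results from the monograph \cite{AFL21}: the Mergelyan theorem for generalized conformal minimal immersions, its version with $n-2$ fixed components, a lemma on paths in the null quadric with prescribed integrals, and approximation by full immersions (Theorems 3.6.1 and 3.7.1, Lemma 3.5.4, and Proposition 3.3.2 there). Behind these lie Oka theory and convex integration. Nonorientable surfaces require the parallel theory of the memoir \cite{AFL20}, which is based on gluing of sprays.

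We keep the basic geometric move of \cite{DF}, which originates with Alarc\'on and L\'opez \cite{AL12}: if the border of a piece of the surface lies in a tube, then most of that piece can be translated along the tube into a large ball. The rest is simplified in two ways.

First, we pass from a compact Runge domain $K$ to an {\em arbitrary} compact set $L\supset K$ in one step. We triangulate a neighbourhood of $L$, puncture each triangle outside $K$, and move the punctures off $L$. The pieces to be translated are then cones from the punctures over short segments of the edges. The topology of $L\setminus K$ plays no role, so there is no critical case. This argument, given in Section \ref{sec:proof}, deduces the theorem from Propositions \ref{prop:spine} and \ref{prop:shift}.

Second, these two propositions, which are variants of the results quoted above, have short direct proofs (Section \ref{sec:approx}). The point is that the $n-2$ components normal to a tube need not be kept fixed; it is enough that they change little. We may therefore correct periods with the whole group of rotations and dilations, provided that the correction acts {\em before} the large deformation. A single period lemma then serves both propositions, and it has no fullness or general position hypothesis.

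Most of the individual devices have a history. Moving the barycentres of a triangulation towards infinity is familiar from the h-principle on open manifolds \cite[Sect.\ 4.3]{EM}. Approximation of Weierstrass data by factoring a quadratic differential goes back to \cite{AL12,AFeL13}; the closest relative of the second half of the proof of Lemma \ref{lem:null} is the meromorphic construction of Alarc\'on and L\'opez in \cite[Sect.\ 3]{AL26}. Lemma \ref{lem:periods} is a form of the period dominating sprays of Alarc\'on and Forstneri\v c \cite{AF14}, and normal fields along arcs are used as in \cite{AL12,AL15}. The deformation in Proposition \ref{prop:shift} is that of L\'opez and Ros \cite{LR}, with a holomorphic parameter as in Nadirashvili's work \cite{N}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a connected open conformal surface and $\pi:\wt X\to X$ its orientation cover. Thus $\wt X$ is an open Riemann surface, with two components if $X$ is orientable, and the deck transformation $\sigma$ is antiholomorphic and has no fixed points. Complex functions, forms and vector fields ``on a set $P\subset X$'' are understood to be defined on $\pi^{-1}(P)$. For such an object $\omega$, possibly vector or matrix valued, we put $\omega^\sigma=\overline{\sigma^*\omega}$, and we call $\omega$ {\em invariant} if $\omega^\sigma=\omega$. If $\omega$ is holomorphic then so is $\omega^\sigma$. The real part of an invariant $1$-form descends to $X$. For $z,w\in\C^n$ we write $z\cdot w=\sum_j z_jw_j$.

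\begin{definition}
A {\em null form} on $P\subset X$ is an invariant, continuous, nowhere vanishing $(1,0)$-form $\phi=(\phi_1,\ldots,\phi_n)$ on $P$ which is holomorphic on the interior $\mathring P$ and satisfies $\phi\cdot\phi=0$.
\end{definition}

At a point $p\in X$, taking the real part identifies the possible values of a null form with the injective conformal linear maps $T_pX\to\R^n$. A map $f:X\to\R^n$ is a conformal minimal immersion if and only if $df=\Re\phi$ for a null form $\phi$ on $X$, and then $\phi=2\di f$.

\begin{definition}
A {\em spine} of $X$ is a finite simplicial complex $S\subset X$, whose edges are regular $\Cscr^1$ arcs, such that the inclusion $S\hookrightarrow X$ is a homotopy equivalence.
\end{definition}

The points of a spine $S$ can be joined within $S$ by paths of bounded length. A spine is Runge, since a relatively compact component of its complement would give a nonzero class in $H_2(X,S;\Z_2)=0$. Furthermore, $S$ contains a spine which is a graph and has a given finite set $A\subset S$ among its vertices. Indeed, subdivide $S$ so that $A$ consists of vertices. As long as there are triangles, one of them has an edge belonging to no other triangle, because $H_2(X;\Z_2)=0$. Delete this open triangle and this open edge, and repeat.

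We shall use the following classical facts on the Riemann surface $\wt X$. Here $P\subset X$ is a compact Runge set, so that $\pi^{-1}(P)$ is Runge in $\wt X$, and $\Ascr(P)$ is the algebra of continuous functions on $P$ which are holomorphic on $\mathring P$.

\begin{enumerate}[\rm (F1)]
\item (Weierstrass theorem \cite[\S 26]{Forster}.) Every effective divisor on $\wt X$ is the divisor of a holomorphic function, and also of a holomorphic $1$-form.

\item (Mergelyan--Bishop theorem \cite{Bishop}.) Every $h\in\Ascr(P)$ is a uniform limit on $P$ of holomorphic functions on $\wt X$. If $h$ extends holomorphically near finitely many given points, its jets of a given order at these points can be retained. (Write $h=h_0+bh_1$, where $h_0$ and $b$ are holomorphic on $\wt X$ and $b$ vanishes to high order at these points and nowhere else. Then approximate $h_1\in\Ascr(P)$.)

\item If $P$ is a spine and $h$ has no zeros, the approximating functions in (F2) can be chosen without zeros on $\wt X$. (Holomorphic $1$-forms on $\wt X$ realize all periods \cite[\S 28]{Forster}, so there is a zero-free holomorphic function $h_0$ on $\wt X$ with the same winding numbers as $h$. Then approximate $\log(h/h_0)$.)

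\item (Arens \cite{Arens}.) Finitely many functions in $\Ascr(P)$ without a common zero generate the unit ideal.
\end{enumerate}

By (F1) the tangent bundle of $\wt X$ is holomorphically trivial, so (F2) also applies to $1$-forms and vector fields. An invariant object has invariant approximants in (F2), obtained by replacing $\omega$ with $(\omega+\omega^\sigma)/2$. Finally, recall that a compact Runge set has a basis of smoothly bounded compact Runge neighbourhoods, and that an open surface is exhausted by such domains.

\section{Approximation on spines}\label{sec:approx}

In this section we fix integers $n\ge 3$ and $m\ge1$, a spine $S$ of $X$, and a finite set $A\subset\mathring S$. The words {\em with interpolation} mean that $m$-jets at the points of $A$ are retained.

\begin{lemma}\label{lem:null}
Every null form $\phi$ on $S$ can be approximated uniformly on $S$, with interpolation, by null forms on $X$.
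\end{lemma}

\begin{proof}
We write $\approx$ for arbitrarily good uniform approximation on $S$ with interpolation.

By (F4) there is an $n$-tuple $\xi$ of vector fields of class $\Ascr(S)$ with $\xi\cdot\phi=1$. After averaging and applying (F2), we may take $\xi$ invariant and holomorphic on $\wt X$, with $\xi\cdot\phi$ close to $1$ on $S$. Choose an invariant holomorphic form $\eta\approx\phi$, so that $\eta\cdot\eta\approx0$. The quadratic equation $(\eta+s\xi)\cdot(\eta+s\xi)=0$ has the solution
\[
	s=\frac{-\eta\cdot\eta}{\xi\cdot\eta+\sqrt{(\xi\cdot\eta)^2-(\xi\cdot\xi)(\eta\cdot\eta)}}\approx 0,
\]
where we take the principal square root. It is invariant and holomorphic near $S$. Replacing $\phi$ by $\eta+s\xi$, we may assume that $\phi$ is a null form on a connected neighbourhood of $S$.

As $n\ge3$ and $\phi\ne0$, the sums $\phi_i^2+\phi_j^2$ with $i\ne j$ cannot all vanish. We may thus assume that $q=\phi_1^2+\phi_2^2$ has isolated zeros. With $\alpha=\phi_1+\I\phi_2$ we have
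\[
	\alpha\alpha^\sigma=q=-(\phi_3^2+\cdots+\phi_n^2).
\]
Approximate $\phi_3,\ldots,\phi_n$ on a neighbourhood of $S$ by invariant holomorphic forms $\psi_3,\ldots,\psi_n$ on $\wt X$, retaining jets of high order on $A$ and at the finitely many zeros of $q$ on $S$. Put $Q=-(\psi_3^2+\cdots+\psi_n^2)$. Then $Q/q$ is holomorphic near $S$, and $Q/q\approx1$ by the maximum principle.

It remains to factor $Q$. Its zeros outside $S$ come in pairs $\{p,\sigma(p)\}$ of equal multiplicity; select one point from each pair. By (F1) there is a holomorphic $1$-form $a$ on $\wt X$ whose zeros, with multiplicities, are the selected zeros of $Q$ and the zeros of $\alpha$ on $S$. Multiplying $a$ by a zero-free approximation of $\alpha/a$ given by (F3), we get $a/\alpha\approx1$. The function $u=Q/(aa^\sigma)$ is then invariant, holomorphic and zero-free on $\wt X$, and $u\approx1$. Since $S$ is a spine, the principal square root of $u$ on $S$ extends to a holomorphic square root $r$ on $\wt X$. It is invariant, because $r$ and $r^\sigma$ are square roots of $u$ which agree on $S$. Define invariant forms $\psi_1,\psi_2$ by
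\[
	\psi_1+\I\psi_2=ra,\qquad \psi_1-\I\psi_2=ra^\sigma .
\]
Then $\psi_1^2+\psi_2^2=Q$, so $\psi\cdot\psi=0$, and $\psi\approx\phi$. In particular, $\psi$ has no zeros on $S$. It has none outside $S$, since $a$ and $a^\sigma$ have no common zeros there.
\end{proof}

We now correct the periods. Let $\ggot=\C\,\mathrm{Id}\oplus\mathfrak{so}(n,\C)$. If $H:\wt X\to\ggot$ is invariant and holomorphic, then multiplication by $e^H$ takes null forms to null forms.

\begin{lemma}\label{lem:periods}
Let $\phi$ be a null form on $S$ such that $\Re\phi$ has a primitive $F:S\to\R^n$ along paths in $S$. Let $\psi_k$ be null forms on $X$ and $G_k:\wt X\to SO(n,\C)$ invariant holomorphic maps such that $\psi_k\to\phi$ and $G_k\to\mathrm{Id}$ uniformly on $S$, with interpolation. Then for large $k$ there are invariant holomorphic maps $H_k:\wt X\to\ggot$ and conformal minimal immersions $f_k:X\to\R^n$ such that
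\begin{enumerate}[\rm (i)]
\item $2\di f_k=G_ke^{H_k}\psi_k$,
\item $H_k\to0$ uniformly on every compact subset of $X$, and
\item $f_k\to F$ and $df_k\to\Re\phi$ uniformly on $S$, with interpolation.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a graph $C\subset S$ which is a spine and has $A$ among its vertices, and let $E_1,\ldots,E_N$ be its oriented edges. Consider the $\R$-linear map
\begin{equation}\label{eq:linear}
	H\longmapsto\Big(\int_{E_j}\Re(H\phi)\Big)_{j=1}^N\in(\R^n)^N
\end{equation}
on invariant continuous $\ggot$-valued maps on $C$ which vanish near the vertices. At an interior point of $E_j$, the value $x\in\R^n$ of $\Re\phi$ on the tangent vector is nonzero. Hence every vector in $\R^n$ equals $Bx$ for some real matrix $B\in\ggot$. Taking for $H$ the product of $B$ with a bump function concentrated near this point, we see that \eqref{eq:linear} has dense image, so it is surjective.

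By (F2) there is therefore a finite dimensional real vector space $V$ of invariant holomorphic maps $\wt X\to\ggot$, with zero $m$-jets on $A$, on which \eqref{eq:linear} is an isomorphism. The maps
\[
	\Pi_k:V\to(\R^n)^N,\qquad \Pi_k(H)=\Big(\int_{E_j}\Re\big(G_ke^H\psi_k-\phi\big)\Big)_{j=1}^N
\]
converge in $\Cscr^1$ on bounded sets to a map which vanishes at $0$ and has differential \eqref{eq:linear} there. By the inverse function theorem, for large $k$ there are $H_k\in V$ with $\Pi_k(H_k)=0$ and $H_k\to0$. This gives (ii), since $\dim V<\infty$.

The closed form $\Re(G_ke^{H_k}\psi_k)$ has the same integral as $dF$ over each edge of $C$. As $C$ is a spine, this form has a primitive $f_k$ on $X$ which equals $F$ at all vertices of $C$, and in particular on $A$. Clearly $df_k\to\Re\phi$ uniformly on $S$ with interpolation, and integration along paths in $S$ gives (iii).
\end{proof}

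The next two propositions are the only analytic input in Section \ref{sec:proof}.

\begin{proposition}\label{prop:spine}
Assume that the spine $S$ is the union of a subcomplex $K$, which is a possibly disconnected compact domain with piecewise $\Cscr^1$ boundary, and of finitely many further edges. Let $F:S\to\R^n$ be a continuous map whose restriction to $K$ is a conformal minimal immersion of class $\Cscr^1(K)$. Then $F$ can be approximated uniformly on $S$ and in $\Cscr^1(K)$, with interpolation, by conformal minimal immersions $X\to\R^n$.
\end{proposition}

\begin{proof}
At each vertex $p$ fix an injective conformal linear map $\ell_p:T_pX\to\R^n$, taking $\ell_p=dF_p$ if $p\in K$. Let $E$ be an edge not contained in $K$, let $\tau$ be its velocity field, and let $\nu$ be a continuous field along $E$ which is orthogonal to $\tau$ and of the same length. After a uniformly small change which fixes the endpoints, $F|_E$ is a regular $\Cscr^1$ path with velocity $\dot F=\ell_p(\tau)$ at each endpoint $p$. The sphere $S^{n-2}$ is connected, so this path has a continuous normal field $w$ with $|w|=|\dot F|$ and $w=\ell_p(\nu)$ at each endpoint. The conformal linear maps given by $\tau\mapsto\dot F$, $\nu\mapsto w$ along these edges extend $2\di F|_K$ to a null form $\phi$ on $S$, and $F$ is a primitive of $\Re\phi$. Now apply Lemma \ref{lem:null}, and then Lemma \ref{lem:periods} with $G_k=\mathrm{Id}$.
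\end{proof}

\begin{proposition}\label{prop:shift}
Let $f=(f',f''):X\to\R^{n-2}\times\R^2$ be a conformal minimal immersion with $f''$ nonconstant. Let $\Delta\subset X\setminus S$ be a smoothly bounded closed disc, $Y\subset X$ a compact set, and $v\in\R^2$. Then there are conformal minimal immersions $g=(g',g''):X\to\R^n$ such that, as closely as desired,
\begin{enumerate}[\rm (i)]
\item $g$ approximates $f$ in $\Cscr^1(S)$, with interpolation,
\item $g$ approximates $f+(0,v)$ uniformly on $\Delta$, and
\item $g'$ approximates $f'$ uniformly on $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\C$; we may assume that $v\neq0$. Put $\phi=2\di f$, $\alpha=\phi_{n-1}+\I\phi_n$, and $\beta=\alpha^\sigma=\phi_{n-1}-\I\phi_n$. Let $G(h)\in SO(n,\C)$ be the rotation of the last two coordinates through the complex angle $h$. It replaces $\alpha$ and $\beta$ by $e^{\I h}\alpha$ and $e^{-\I h}\beta$, so
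\begin{equation}\label{eq:LR}
	\Re\big(G(h)\phi-\phi\big)=\Big(0,\ \tfrac12(e^{\I h}-1)\alpha+\tfrac12\overline{(e^{-\I h}-1)\beta}\Big).
\end{equation}

Join $S$ to $\Delta$ by a smooth arc $\gamma$ which meets these sets only in its endpoints. Then $S\cup\gamma\cup\Delta$ is again a spine. Since $f''$ is nonconstant, the identity principle shows that $\alpha\neq0$ at some interior point of one of the two lifts $\tilde\gamma$ of $\gamma$. Let $J\subset\tilde\gamma$ be a short arc around this point. Define $h=0$ on $\tilde\gamma\setminus J$, and on $J$ let $h$ be a constant with
\[
	e^{\I h}=2v\Big/\int_J\alpha .
\]
As $J$ shrinks, $e^{-\I h}\to0$ on $J$, and the integral of \eqref{eq:LR} over $\tilde\gamma$ tends to $(0,v)$. Fix a short $J$ and cut $h$ off near its ends, so that $h$ is continuous and the integral is still close to $(0,v)$. Extend $h$ invariantly to the other lift of $\gamma$, and by zero to $S\cup\Delta$.

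By (F2), $h$ is a uniform limit on $S\cup\gamma\cup\Delta$, with interpolation, of invariant holomorphic functions $h_k$ on $\wt X$. Lemma \ref{lem:periods}, applied on $S$ with $F=f$, $\psi_k=\phi$ and $G_k=G(h_k)$, gives conformal minimal immersions $f_k:X\to\R^n$ with
\[
	2\di f_k=G(h_k)e^{H_k}\phi,\qquad H_k\to0\ \text{ uniformly on compacts}.
\]
Take $g=f_k$ with $k$ large. Property (i) is part of that lemma. Since $df_k\to\Re(G(h)\phi)$ on $\gamma$ and $df_k\to df$ on $\Delta$, integration gives (ii). Finally, $G(h_k)$ does not affect the first $n-2$ components. Hence $df_k'\to df'$ uniformly on compacts in $X$, which gives (iii).
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $\Omega$ be as in the theorem. By a {\em tube} we now mean a set $W$ as in condition (a) whose plane also satisfies (b), so the tubes form an open cover of $\Omega$. Working on each component separately, we assume that $M$ is connected.

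\begin{lemma}\label{lem:main}
Let $K\subset M$ be a smoothly bounded compact Runge domain, not necessarily connected, let $A\subset\mathring K$ be finite, and let $m\in\N$. Let $f$ be a conformal minimal immersion of a neighbourhood of $K$ into $\R^n$ with $f(bK)\subset\Omega$. For every compact set $L\supset K$ in $M$, we can approximate $f$ in $\Cscr^1(K)$, with interpolation, by conformal minimal immersions $g$ of a neighbourhood of $L$ such that $g(L\setminus\mathring K)\subset\Omega$.
\end{lemma}

\begin{proof}
{\em Step 1: Punctures.}
Choose a connected, smoothly bounded compact domain $R\subset M$ with $L\subset\mathring R$, and a smooth triangulation of $R$ in which $K$ is a subcomplex. Let $T_1,\ldots,T_s$ be the triangles not contained in $K$, let $c_i$ be the barycentre of $T_i$, and put $\Gamma=\bigcup_i bT_i$.

We may assume that no $c_i$ belongs to $L$. Indeed, a component of $\mathring R\setminus K$ contained in $L$ would be a relatively compact component of $M\setminus K$. So each component of $\mathring R\setminus K$ meets the open set $M\setminus L$. Hence some diffeomorphism with compact support in $\mathring R\setminus K$ moves the finitely many points $c_i$ off $L$, and we replace the triangulation by its image.

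Let $X\subset M$ be obtained from $R$ by adding an open outer collar and removing the points $c_i$. Let $Y$ be obtained from $R$ by removing, around each $c_i$, a small open triangle which is homothetic to $T_i$ from $c_i$ and misses $L$. Then $Y$ is compact and $L\subset Y\subset X$. Projecting along the collar and radially from the points $c_i$, we see that $X$ deformation retracts onto $K\cup\Gamma$.

\smallskip
{\em Step 2: Cones.}
Since $\Gamma\cap K=bK$ and $\Omega$ is open and connected, $f|_K$ extends to a continuous map $F:K\cup\Gamma\to\R^n$ such that $F(\Gamma)$ lies in $\Omega$ but in no affine hyperplane. Cut the edges of $\Gamma$ into segments, each of which is mapped by $F$ into a tube. The cones from $c_i$ over the segments in $bT_i$ divide $T_i$ into smaller triangles. Let $D_1,\ldots,D_l$ be the interiors of all these cones, and let $W_j$ be a tube containing the image of the base of $D_j$.

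The set $S=Y\setminus\bigcup_jD_j$ and each of the sets $Y\setminus D_j$ deformation retract radially onto $K\cup\Gamma$, so they are spines of $X$. The first of them consists of $K\cup\Gamma$ and finitely many radial segments. Extend $F$ to $S$ by making it constant on each of these segments. Then $F(Y\cap bD_j)\subset W_j$ for all $j$. Proposition \ref{prop:spine} gives a conformal minimal immersion $g:X\to\R^n$, approximating $f$ in $\Cscr^1(K)$ with interpolation, such that
\begin{equation}\label{eq:open}
	g(Y\cap bD_j)\subset W_j\ \text{ for all } j,\ \text{ and $g(\Gamma)$ lies in no affine hyperplane}.
\end{equation}

\smallskip
{\em Step 3: Translations.}
For $j=1,\ldots,l$ in turn, we modify $g$ so that
\begin{equation}\label{eq:good}
	g(Y\cap\overline D_j)\subset\Omega .
\end{equation}
Choose Euclidean coordinates $(x',x'')\in\R^{n-2}\times\R^2$ in which $W_j=\{|x'|<\delta\}$. By \eqref{eq:open}, $g''$ is nonconstant, and the points of $Y\cap\overline D_j$ where $|g'|\ge\delta$ form a compact subset of the open triangle $D_j$. Enclose this subset in the interior of a smoothly bounded closed disc $\Delta\subset D_j$. Then
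\begin{equation}\label{eq:tube}
	|g'|<\delta\quad\text{on the compact set } (Y\cap\overline D_j)\setminus\mathring\Delta .
\end{equation}
As $g(\Delta)$ is bounded, condition (b) gives $v\in\R^2$ with $g(\Delta)+(0,v)\subset\Omega$.

Apply Proposition \ref{prop:shift} to $g$ with the spine $Y\setminus D_j$. The new immersion maps $\Delta$ into $\Omega$ by (ii), and it still satisfies \eqref{eq:tube} by (iii). Hence it satisfies \eqref{eq:good}. Condition \eqref{eq:open}, condition \eqref{eq:good} for the earlier indices, and closeness to $f$ in $\Cscr^1(K)$ are open conditions on the restriction of $g$ to $Y\setminus D_j$. By (i) they persist, as do the $m$-jets on $A$.

The sets $Y\cap\overline D_j$ cover $L\setminus\mathring K$, so the last immersion satisfies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In the second assertion, each component of $K$ is a spine of one of its open neighbourhoods. By Proposition \ref{prop:spine} we may therefore assume that $f$ is a conformal minimal immersion near $K$. So in both assertions we are given a compact Runge set $K$, a finite (possibly empty) set $A\subset K$, and a conformal minimal immersion $f$ near $K$ with $f(bK)\subset\Omega$.

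Exhaust $M$ by smoothly bounded compact Runge domains $K_1,K_2,\ldots$ such that $K\subset\mathring K_1$, $K_i\subset\mathring K_{i+1}$, and $K_1$ lies in the open set $\mathring K\cup f^{-1}(\Omega)$. Put $f_1=f$ and fix $\epsilon_0>0$. Suppose that $f_i$ is a conformal minimal immersion near $K_i$ with $f_i(K_i\setminus\mathring K)\subset\Omega$. Choose $0<\epsilon_i<\epsilon_{i-1}/2$ such that every map within $2\epsilon_i$ of $f_i$ in $\Cscr^1(K_i)$ is an immersion on $K_i$ and takes $K_i\setminus\mathring K$ into $\Omega$. Lemma \ref{lem:main}, applied to $K_i\subset K_{i+1}$, gives a conformal minimal immersion $f_{i+1}$ near $K_{i+1}$, with the same $m$-jets on $A$, such that
\[
	\|f_{i+1}-f_i\|_{\Cscr^1(K_i)}<\epsilon_i
	\quad\text{and}\quad f_{i+1}(K_{i+1}\setminus\mathring K)\subset\Omega .
\]

The limit $\tilde f=\lim_{i\to\infty} f_i:M\to\R^n$ is within $2\epsilon_i$ of $f_i$ in $\Cscr^1(K_i)$ for every $i$. Hence it is a conformal minimal immersion with $\tilde f(M\setminus\mathring K)\subset\Omega$. It has the same $m$-jets as $f$ on $A$, and $\|\tilde f-f\|_{\Cscr^1(K)}<\epsilon_0$. This proves the second assertion. If $f(K)\subset\Omega$ and $\epsilon_0$ is small, then also $\tilde f(K)\subset\Omega$. Thus $\Omega$ is flexible.
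\end{proof}

\begin{thebibliography}{99}

\bibitem{AFeL13}
A.~Alarc\'on, I.~Fern\'andez, and F.~J. L\'opez.
Harmonic mappings and conformal minimal immersions of Riemann surfaces into $\R^N$.
{\em Calc. Var. Partial Differential Equations}, 47:227--242, 2013.

\bibitem{AF14}
A.~Alarc\'on and F.~Forstneri\v c.
Null curves and directed immersions of open Riemann surfaces.
{\em Invent. Math.}, 196:733--771, 2014.

\bibitem{AFL20}
A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
New complex analytic methods in the study of non-orientable minimal surfaces in $\R^n$.
{\em Mem. Amer. Math. Soc.}, 264(1283), 2020.

\bibitem{AFL21}
A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
{\em Minimal surfaces from a complex analytic viewpoint}.
Springer Monographs in Mathematics. Springer, Cham, 2021.

\bibitem{AL12}
A.~Alarc\'on and F.~J. L\'opez.
Minimal surfaces in $\R^3$ properly projecting into $\R^2$.
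{\em J. Differential Geom.}, 90:351--381, 2012.

\bibitem{AL15}
A.~Alarc\'on and F.~J. L\'opez.
Approximation theory for nonorientable minimal surfaces and applications.
{\em Geom. Topol.}, 19:1015--1062, 2015.

\bibitem{AL26}
A.~Alarc\'on and F.~J. L\'opez.
Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation.
Preprint, arXiv:2610.08163, 2026.

\bibitem{Arens}
R.~Arens.
The closed maximal ideals of algebras of functions holomorphic on a Riemann surface.
{\em Rend. Circ. Mat. Palermo (2)}, 7:245--260, 1958.

\bibitem{Bishop}
E.~Bishop.
Subalgebras of functions on a Riemann surface.
{\em Pacific J. Math.}, 8:29--50, 1958.

\bibitem{DF}
B.~Drinovec Drnov\v sek and F.~Forstneri\v c.
Flexible domains for minimal surfaces in Euclidean spaces.
{\em J. Math. Anal. Appl.}, 517:126653, 2023. arXiv:2204.14254.

\bibitem{EM}
Y.~Eliashberg and N.~Mishachev.
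{\em Introduction to the $h$-principle}.
Graduate Studies in Mathematics 48. Amer. Math. Soc., Providence, RI, 2002.

\bibitem{Forster}
O.~Forster.
{\em Lectures on Riemann surfaces}.
Graduate Texts in Mathematics 81. Springer, New York, 1981.

\bibitem{LR}
F.~J. L\'opez and A.~Ros.
On embedded complete minimal surfaces of genus zero.
{\em J. Differential Geom.}, 33:293--300, 1991.

\bibitem{N}
N.~Nadirashvili.
Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces.
{\em Invent. Math.}, 126:457--465, 1996.

\end{thebibliography}

\end{document}
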